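# Type safety of rewrite rules without confluence on untyped terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dependent type theory, proving that a rewriting rule preserves typing requires confluence, and proving confluence on well-typed terms requires that rules preserve typing. The usual way out is to demand confluence on all terms, which many natural rules lack. We give two criteria that establish both properties at once, and in which critical pairs need only be closed modulo the typability constraints of the rules. The first applies to terminating systems, left-linear or not. The second needs no termination. Two counterexamples show that the obvious typed versions of the Knuth–Bendix criterion and of weak orthogonality are false.

## 1 Introduction

The λΠ-calculus modulo rewriting extends the logical framework LF [16] with user-defined rewriting rules on objects and types. It is the calculus implemented in Dedukti. Its type-checker compares two types by looking for a common reduct. This method relies on two properties: reduction must preserve typing, and it must be confluent on the terms that the checker meets.

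Blanqui [6] gave a method for checking the first property. One collects the equations that hold in every typable instance of a left-hand side, simplifies them, and type-checks the right-hand side modulo the result. The method is proved correct under the assumption that rewriting is confluent on *all* terms, typable or not. This assumption excludes most non-left-linear systems [17]. It also excludes very ordinary left-linear ones.

**Example 1.** Here is concatenation of vectors, with its associativity.

```
N : ⋆    0 : N        s : N → N    + : N → N → N
R : ⋆    V : N → ⋆    nil : V 0    cons : R → Π p:N, V p → V (s p)
app : Π n:N, Π m:N, V n → V m → V (n+m)

(a1) 0 + y                    ↪  y
(a2) s x + y                  ↪  s (x+y)
(a3) (x+y) + z                ↪  x + (y+z)
(a4) app n m nil v            ↪  v
(a5) app n m (cons x p u) v   ↪  cons x (p+m) (app p m u v)
(a6) app k q (app n m u v) w  ↪  app n (m+q) u (app m q v w)
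```

The term `app k q (app n m nil v) w` has two normal forms, `app k q v w` and `app m q v w`. Writing `n+m` instead of `k` in (a6) does not help, since the well-typed term `app (0+m) q (app 0 m u v) w` then has two normal forms.

One would like to argue that typing forces $k=n+m$ and $n=0$, hence $k=m$, so that the critical pair is harmless. But extracting these equations from typing uses confluence, and keeping them valid along a reduction uses preservation of typing. Because of this circle, Saillard considered that restricting confluence to well-typed terms is "not a viable option" [18, §2.5].

In this paper, we show that the circle is a real obstacle, and we show how to break it. We take joinability as the conversion test, as in [7], and prove the following results.

- For terminating systems, it suffices to join critical pairs modulo typability constraints, provided that the terms used in this reasoning are included in the termination problem (Theorem 19). Rules may be non-left-linear and may rewrite types to products.
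- For left-linear systems, terminating or not, one may discard the overlaps that are refuted by the constructor shapes that typing imposes (Theorem 23).
- Neither proviso can be removed. A terminating left-linear system whose only overlap has contradictory constraints can identify true and false (Theorem 25). So can a left-linear system whose only critical pair consists of two variables that its constraints identify (Theorem 26).

The two criteria rest on the same idea. We turn typability constraints into *guards*, that is, conditions for firing a rule. Guarded rewriting is defined without types, so its confluence can be proved first. We then show that, on typable terms, the guards never fail.

**Outline.** Section 2 recalls the calculus. Section 3 derives subject-reduction from the confluence of guarded rewriting. Section 4 gives the two criteria, and Section 5 the two counterexamples. Section 6 compares these results with earlier ones.

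## 2 λΠ-calculus modulo rewriting

**Definition 2 (Theory).** Terms are given by

$$t,u ::= \star \mid \Box \mid x \mid f \mid \lambda x{:}t,u \mid t\,u \mid \Pi x{:}t,u,$$

where $\star$ and $\Box$ are the sorts. Every symbol $f$ has a closed type $\Theta_f$ and a sort $\Sigma_f$.

A term is *algebraic* if it is a variable, or if it is $f\,t_1\ldots t_n$ with every $t_i$ algebraic and $\Theta_f$ of the form $\Pi x_1{:}T_1,\ldots,\Pi x_n{:}T_n,U$. In a *rule* $l\hookrightarrow r$, the term $l$ is algebraic and not a variable, and $\mathrm{FV}(r)\subseteq\mathrm{FV}(l)$.

A *theory* is a finite sequence of declarations of symbols and rules, each mentioning only earlier symbols. A symbol is *undefined* if it heads no left-hand side of the whole sequence.

We write $\hookrightarrow$ for one step of reduction by $\beta$ or by a rule, and $t\downarrow u$ if $t$ and $u$ have a common reduct.

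**Definition 3 (Typing).** For a relation $\bowtie$ on terms, $\vdash_{\bowtie}$ is defined in Figure 1. We write $\vdash$ for $\vdash_\downarrow$.

$$
\text{(ax)}\ \frac{}{\vdash\star:\Box}\qquad
\text{(fun)}\ \frac{\vdash\Theta_f:\Sigma_f}{\vdash f:\Theta_f}\qquad
\text{(var)}\ \frac{\Gamma\vdash A:s}{\Gamma,x{:}A\vdash x:A}\qquad
\text{(weak)}\ \frac{\Gamma\vdash t:T\quad\Gamma\vdash A:s}{\Gamma,x{:}A\vdash t:T}
$$

$$
\text{(prod)}\ \frac{\Gamma\vdash A:\star\quad\Gamma,x{:}A\vdash B:s}{\Gamma\vdash\Pi x{:}A,B:s}\qquad
\text{(abs)}\ \frac{\Gamma,x{:}A\vdash b:B\quad\Gamma\vdash\Pi x{:}A,B:s}{\Gamma\vdash\lambda x{:}A,b:\Pi x{:}A,B}
$$

$$
\text{(app)}\ \frac{\Gamma\vdash t:\Pi x{:}A,B\quad\Gamma\vdash a:A}{\Gamma\vdash t\,a:B\{x\mapsto a\}}\qquad
\text{(conv)}\ \frac{\Gamma\vdash t:T\quad\Gamma\vdash U:s\quad T\bowtie U}{\Gamma\vdash t:U}
$$

*Figure 1. The rules of $\vdash_{\bowtie}$. Here $s$ is a sort, and $x\notin\Gamma$ in (var) and (weak).*

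If $\hookrightarrow$ is confluent on all terms, $\downarrow$ is the equivalence generated by $\hookrightarrow$, and $\vdash$ is the system of [6]. Otherwise that equivalence is not suitable, because it identifies the two sides of every critical pair, even an ill-typed one.

The following properties are proved by the usual inductions and need no confluence [4].

**Lemma 4.** Let $\bowtie$ be stable by substitution. Then $\vdash_{\bowtie}$ has these properties.

- (a) Typing is stable by weakening and by well-typed substitutions.
- (b) Subterms of typable terms are typable, and $\Box$ is not typable.
- (c) If $\Gamma\vdash_{\bowtie} t:T$, then $T=\Box$ or $T$ has a sort as type in $\Gamma$.
- (d) (Inversion) If $\Gamma\vdash_{\bowtie} t:T$, then the rule for the head construct of $t$ gives $t$ a type $T_0$ in $\Gamma$, from which $T$ is reached by zero or more uses of (conv).

In particular, a symbol or an application never has type $\Box$.

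**Definition 5 (Safety).** A term is *confluent* for a relation if any two of its reducts, in any number of steps, have a common reduct. A theory is *safe* if $\hookrightarrow$ preserves typing and every typable term is confluent for $\hookrightarrow$.

A term is *rigid* if it is a product or has the form $c\,t_1\ldots t_n$ with $c$ undefined. Two rigid terms *agree* if they are both products, or have the same head symbol and the same number of arguments. Otherwise they *clash*.

The *components* of an equation $c\,t_1\ldots t_n=c\,u_1\ldots u_n$ are the equations $t_i=u_i$. Those of $\Pi x{:}A,B=\Pi x{:}A',B'$ are $A=A'$ and, if $x$ is free in neither $B$ nor $B'$, also $B=B'$.

**Lemma 6.** Let $\Rightarrow$ be the closure by context of $\beta$ and of a set of rule instances, and let $\Downarrow$ be its joinability relation.

- (a) If $t\Downarrow w\Downarrow u$ and $w$ is confluent for $\Rightarrow$, then $t\Downarrow u$.
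- (b) Joinable rigid terms agree, and their arguments (or their domains and codomains) are pairwise joinable.

*Proof.* For (a), join the two reducts of $w$. For (b), a rigid term can only be reduced in its arguments, domain or codomain. ∎

## 3 Subject-reduction

### 3.1 Typability constraints

We use a variant of the check of [6], in which each declaration is verified with the earlier ones only.

**Definition 7 (Constraints).** Associate a fresh variable $\hat x$ with every rule variable $x$, and let $\mathrm{ty}(x)=\hat x$. A variable has no constraints. Let $t=f\,t_1\ldots t_n$ be algebraic, with $\Theta_f=\Pi x_1{:}T_1,\ldots,\Pi x_n{:}T_n,U$, and let $\gamma=\{x_i\mapsto t_i\}_i$. Then $\mathrm{ty}(t)=U\gamma$. The *constraints* of $t$ are the equations $\mathrm{ty}(t_i)=T_i\gamma$ and the constraints of the $t_i$.

The set $\mathcal E_\rho$ of *consequences* of a rule $\rho=(l\hookrightarrow r)$ is the least set containing the constraints of $l$ and closed under:

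- symmetry and transitivity;
- reduction of one side by $\beta$ or by a rule declared before $\rho$;
- taking the components of an equation between agreeing rigid terms.

**Definition 8 (Checked theory).** A theory is *checked* if every declaration passes the following test, using only earlier symbols.

- For a symbol $f$, we have $\vdash_{\bowtie}\Theta_f:\Sigma_f$, where $\bowtie$ is joinability by $\beta$ and the earlier rules.
- For a rule $\rho=(l\hookrightarrow r)$, regard $x$ and $\hat x$, for $x\in\mathrm{FV}(l)$, as new symbols with $x:\hat x$ and $\hat x:\star$. We have $\vdash_{\bowtie} r:\mathrm{ty}(l)$, where $T\bowtie U$ holds in two cases: $T$ and $U$ are joinable by $\beta$ and the earlier rules, or $U$ is obtained from $T$ by replacing disjoint subterms $a_i$ by terms $b_i$ with $(a_i=b_i)\in\mathcal E_\rho$.

**Example 9.** The theory of Example 1 is checked. For (a6), the constraint $V(n+m)=V\,k$ has the consequence $n+m=k$. The right-hand side has type $V(n+(m+q))$, hence $V((n+m)+q)$ by (a3), hence $V(k+q)$. Rules (a4) and (a5) are treated in the same way, with the consequences $0=n$ and $s\,p=n$.

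### 3.2 Guarded rewriting

**Definition 10 (Guarded rewriting).** A *guarded rewriting relation* $\Rightarrow$, with joinability relation $\Downarrow$, is the closure by context of $\beta$ and of a set of rule instances, called *allowed*, such that:

1. the set of allowed instances is stable by substitution;
2. the instance of $\rho$ by $\sigma$ is allowed whenever some extension $\hat\sigma$ of $\sigma$ to the variables $\hat x$ satisfies $a\hat\sigma\Downarrow b\hat\sigma$ for all $(a=b)\in\mathcal E_\rho$.

In the rest of this section we fix such a relation and assume:

**(C)** Every term typable for $\vdash_\Downarrow$ is confluent for $\Rightarrow$.

Until the end of the section, typing refers to $\vdash_\Downarrow$ unless stated otherwise. By Lemma 6(a), $\Downarrow$ is transitive on terms that are typable or equal to $\Box$. In particular, $T_0\Downarrow T$ in Lemma 4(d).

**Lemma 11.** (a) Two types of a term in the same environment are joinable. (b) A $\beta$-step at the root preserves typing.

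*Proof.* (a) We use induction on the term. By inversion and transitivity, it suffices to compare the two types $T_0$. They are equal for a sort, a variable or a symbol. For an abstraction or a product, apply the induction hypothesis to the body. For an application $t\,a$, the types $\Pi x{:}A,B$ and $\Pi x{:}A',B'$ of $t$ are joinable. Thus $B\Downarrow B'$, and so $B\{x\mapsto a\}\Downarrow B'\{x\mapsto a\}$.

(b) Let $(\lambda x{:}A,b)\,a$ have type $T$. By inversion, $a$ has a type $A'$, and $b$ has a type $B$ under $x:A$, with $\Pi x{:}A,B\Downarrow\Pi x{:}A',B'$ and $B'\{x\mapsto a\}\Downarrow T$. Then $A\Downarrow A'$, so $a$ has type $A$. By substitution, $b\{x\mapsto a\}$ has type $B\{x\mapsto a\}$. Two conversions give it the types $B'\{x\mapsto a\}$ and $T$. ∎

**Lemma 12.** Let $l$ be a left-hand side such that $l\sigma$ is typable in $\Gamma$. Then $\sigma$ has an extension $\hat\sigma$ such that, in $\Gamma$:

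- $x\sigma$ has type $\hat x\hat\sigma$, which has type $\star$, for all $x\in\mathrm{FV}(l)$;
- $l\sigma$ has type $\mathrm{ty}(l)\hat\sigma$;
- for every constraint $a=b$ of $l$, the terms $a\hat\sigma$ and $b\hat\sigma$ are typable and joinable.

*Proof.* Let $t=f\,t_1\ldots t_n$ be algebraic with $t\sigma$ typable in $\Gamma$, and take the notations of Definition 7. As $f$ is typable, so is $\Theta_f$. By inversion, $T_i$ has type $\star$ in $x_1{:}T_1,\ldots,x_{i-1}{:}T_{i-1}$.

We show by induction on $i$ that $T_i\gamma\sigma$ has type $\star$ and is a type of $t_i\sigma$. The first claim follows from the induction hypothesis by substitution. The induction hypothesis also gives $(f\,t_1\ldots t_{i-1})\sigma$ a product type of domain $T_i\gamma\sigma$. By inversion, this term has a product type whose domain is a type of $t_i\sigma$. The two domains are joinable by Lemma 11(a), and (conv) gives the second claim. It follows that $t\sigma$ has type $U\gamma\sigma$.

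Apply this to $l$ and, recursively, to its arguments. For each variable $x$, choose one occurrence of $x$ as an argument $t_i$, and set $\hat x\hat\sigma=T_i\gamma\sigma$. The two sides of an instantiated constraint are now types of the same term, and neither is $\Box$. Lemma 11(a) concludes. ∎

Call a rule $l\hookrightarrow r$ *sound* if, whenever $\Gamma\vdash_\Downarrow l\sigma:A$, this instance is allowed and $\Gamma\vdash_\Downarrow r\sigma:A$.

**Lemma 13.** If $\Gamma\vdash_\Downarrow t:T$ and $t\hookrightarrow u$ by $\beta$ or by a sound rule, then $t\Rightarrow u$ and $\Gamma\vdash_\Downarrow u:T$.

*Proof.* The redex is typable, so $t\Rightarrow u$. For typing, we use induction on the position of the redex. The root case is Lemma 11(b) or soundness. Otherwise we invert the typing of $t$, apply the induction hypothesis to the reduced subterm, and apply the same typing rule again. This gives $u$ the type $T_0$, and hence $T$. Two cases need an extra step.

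- The step is $a\Rightarrow a'$ in the argument of an application. Then $u$ has type $B\{x\mapsto a'\}$, which is a $\Rightarrow$-reduct of $T_0$, so (conv) applies.
- The step is $A\Rightarrow A'$ in the domain of a binder. Then $x$ has type $A$ in $\Gamma,x{:}A'$, so judgments move from $\Gamma,x{:}A$ to $\Gamma,x{:}A'$ by Lemma 4(a). For an abstraction, we finally convert $\Pi x{:}A',B$ to $\Pi x{:}A,B$. ∎

**Theorem 14.** If a checked theory has a guarded rewriting relation satisfying (C), then it is safe. Moreover, $\vdash$ equals $\vdash_\Downarrow$, and $\hookrightarrow$ equals $\Rightarrow$ on typable terms.

*Proof.* We show by induction on the sequence of declarations that $\vdash_\Downarrow\Theta_f:\Sigma_f$ for every symbol $f$, and that every rule is sound. The induction hypothesis and Lemma 13 give:

(†) If two terms are typable or equal to $\Box$, and are joinable by $\beta$ and the earlier rules, then they are related by $\Downarrow$.

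For a symbol, (†) turns the derivation of Definition 8 into a $\vdash_\Downarrow$-derivation, by induction on that derivation.

For a rule $\rho=(l\hookrightarrow r)$, let $\Gamma\vdash_\Downarrow l\sigma:A$, and take $\hat\sigma$ from Lemma 12. For every $(a=b)\in\mathcal E_\rho$, the terms $a\hat\sigma$ and $b\hat\sigma$ are typable and joinable. Indeed, this holds for constraints and is preserved by symmetry. It is preserved by transitivity by Lemma 6(a), by reduction by Lemmas 13 and 6(a), and by taking components by Lemmas 4(b) and 6(b). Hence the instance is allowed.

Next, let $\vdash_{\bowtie}$ be the system used to check $\rho$. We show by induction on derivations that

$$\Delta\vdash_{\bowtie}t:T\quad\text{implies}\quad\Gamma,\Delta\hat\sigma\vdash_\Downarrow t\hat\sigma:T\hat\sigma,$$

where $\hat\sigma$ now replaces the symbols $x$ and $\hat x$.

- (ax), (fun). For $\star$ and for earlier symbols, use weakening. For $x$ and $\hat x$, use Lemma 12.
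- (conv) from $T$ to $U$. By the induction hypothesis, $U\hat\sigma$ is typable, and $T\hat\sigma$ is typable or equal to $\Box$. If $T$ and $U$ are joinable by $\beta$ and the earlier rules, so are their instances, and (†) applies. Otherwise $T\hat\sigma$ and $U\hat\sigma$ differ by joinable subterms at disjoint positions, so they are joinable.
- The other rules commute with $\hat\sigma$.

Thus $r\sigma$ has type $\mathrm{ty}(l)\hat\sigma$. This type is joinable with $A$ by Lemmas 12 and 11(a), and $A\neq\Box$. So $r\sigma$ has type $A$, and $\rho$ is sound.

Once all the rules are known to be sound, (†) holds for $\downarrow$. It turns every $\vdash$-derivation into a $\vdash_\Downarrow$-derivation, and the converse inclusion is trivial. By Lemma 13, $\hookrightarrow$ preserves typing, and every reduction from a typable term is a $\Rightarrow$-reduction. Confluence then follows from (C). ∎

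## 4 Two new confluence criteria

We now establish (C) by examining critical pairs. Each rule $\rho$ receives a finite set $G_\rho$ of equations, its *guard*. The two criteria differ in the guards that they accept.

### 4.1 Critical pairs modulo guards

**Definition 15 (Certificate, refutation).** Let $\rho_1=(l_1\hookrightarrow r_1)$ and $\rho_2=(l_2\hookrightarrow r_2)$ be two rules, renamed apart together with their guards. Let $p$ be a non-variable position of $l_1$, which may be that of a partial application. We exclude the root if the two rules are the same.

If $l_1|_p$ and $l_2$ have a most general unifier $\mu$, then $o=l_1\mu$ is an *overlap*. Its *critical pair* is $(r_1\mu,\ o[r_2\mu]_p)$, and its *hypotheses* are $H=G_{\rho_1}\mu\cup G_{\rho_2}\mu$.

A *certificate* for the overlap is a derivation of $r_1\mu\approx o[r_2\mu]_p$ by the rules of Figure 2. A *refutation* is a derivation of $t\approx u$ for two clashing terms. The middle terms $w$ of the uses of (cut) are the *cut terms* of a derivation.

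| Rule | Premises | Conclusion |
|---|---|---|
| (hyp) | $(t=u)\in H$ | $t\approx u$ |
| (refl) | none | $t\approx t$ |
| (sym) | $t\approx u$ | $u\approx t$ |
| (ctx) | $t\approx u$ | $C[t]\approx C[u]$ |
| ($\beta$) | none | $(\lambda x{:}A,b)\,a\approx b\{x\mapsto a\}$ |
| (rule) | $a\theta\approx b\theta$ for all $(a=b)\in G_{l\hookrightarrow r}$ | $l\theta\approx r\theta$ |
| (inj) | $t\approx u$, with $t,u$ rigid and agreeing | any component of $t=u$ |
| (clash) | $t\approx u$, with $t,u$ clashing | any equation |
| (cut) | $t\approx w$ and $w\approx u$ | $t\approx u$ |

*Figure 2. Reasoning from the hypotheses of an overlap.*

As usual, the variables bound by contexts are taken distinct from those of $o$, of $H$ and of the substitutions applied to them.

**Lemma 16.** Let $\Rightarrow$ be as in Lemma 6. Consider a derivation of $t\approx u$ and a substitution $\sigma$ such that:

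1. $a\sigma\Downarrow b\sigma$ for all $(a=b)\in H$;
2. $w\sigma$ is confluent for every cut term $w$;
3. for each rule used in (rule), every instance whose guard equations are joinable is a $\Rightarrow$-step.

Then $t\sigma\Downarrow u\sigma$. In particular, the derivation is not a refutation.

*Proof.* By induction on the derivation. Case (cut) is Lemma 6(a). Case (inj) is Lemma 6(b), since instances of rigid terms are rigid. For the same reason, the premise of (clash) contradicts the induction hypothesis. Cases (hyp) and (rule) are assumptions 1 and 3. The other cases are immediate. ∎

So confluence is needed only at the cut terms. We must make sure that it is already known there.

### 4.2 Terminating systems

In this subsection, $G_\rho$ is any finite subset of $\mathcal E_\rho$ in which no variable $\hat x$ occurs. Let $\Rightarrow$ be the least relation that is stable by context, contains $\beta$, and contains the instance of $\rho$ by $\sigma$ whenever $a\sigma\Downarrow b\sigma$ for all $(a=b)\in G_\rho$. By induction on its construction, it is stable by substitution. It is therefore a guarded rewriting relation.

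**Definition 17 (Dependency relation).** Fix a certificate for each overlap. We write $t\succ u$ in the following cases:

1. $t\hookrightarrow u$, or $u$ is an immediate subterm of $t$;
2. $t=l\sigma$ and $u=a\sigma$, where $a$ is a side of an equation of $G_{l\hookrightarrow r}$;
3. $t=o\sigma$ and $u=w\sigma$, where $w$ is a cut term of the certificate of the overlap $o$.

**Lemma 18.** Assume that every overlap has a certificate. If no infinite $\succ$-sequence starts from $t$, then $t$ is confluent for $\Rightarrow$.

*Proof.* By induction on $\succ$. It suffices to join any two one-step reducts $u$ and $v$ of $t$. Indeed, they are confluent by the induction hypothesis, so if $u\Rightarrow^*u'$ and $v\Rightarrow^*v'$, then $u'\Downarrow u\Downarrow v\Downarrow v'$ gives $u'\Downarrow v'$.

- *Neither step is at the root.* If the steps occur in different immediate subterms, they commute. Otherwise the induction hypothesis applies to the subterm containing both.
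- *One step is a $\beta$-step at the root*, with $t=(\lambda x{:}A,b)\,a$. The other step is the same one, or occurs in $A$, $b$ or $a$. The reducts are joinable because $\Rightarrow$ is stable by context and substitution.
- *One step is $t=l\sigma\Rightarrow r\sigma=u$.* No $\beta$-redex occurs at a non-variable position of $l$, since $l$ is algebraic. If the other step is not the same one, there are two subcases.
  - It reduces $x\sigma$ to some $e$, below an occurrence of a variable $x$ of $l$. Let $\sigma'$ be $\sigma$ with $x\sigma'=e$. Then $u\Rightarrow^*r\sigma'$ and $v\Rightarrow^*l\sigma'$. For each guard equation $a=b$, we have $a\sigma'\Downarrow a\sigma\Downarrow b\sigma\Downarrow b\sigma'$. The two middle terms are confluent by clause 2 of Definition 17. Hence $a\sigma'\Downarrow b\sigma'$, and $l\sigma'\Rightarrow r\sigma'$.
  - It occurs at a non-variable position of $l$. Then $t=o\theta$ for an overlap $o$, and $(u,v)$ is the instance by $\theta$ of its critical pair. Both steps are allowed, so the equations of $H\theta$ are joinable. The instances of the cut terms are confluent by clause 3. Lemma 16 gives $u\Downarrow v$. ∎

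**Theorem 19 (First criterion).** A checked theory is safe if every overlap has a certificate and no infinite $\succ$-sequence starts from a typable term.

*Proof.* Terms typable for $\vdash_\Downarrow$ are typable for $\vdash$. So Lemma 18 gives (C), and Theorem 14 applies. ∎

Clauses 2 and 3 often cost nothing. Suppose that every side of a guard is built, with undefined symbols, from terms reached from $l$ by one or more steps of clause 1, and likewise for cut terms and $o$. Then termination of $\hookrightarrow$ suffices. This follows by induction along clause 1, because a term $c\,t_1\ldots t_n$ with $c$ undefined terminates for $\succ$ as soon as the $t_i$ do. Guards such as $n=p$ or $n=s\,p$ are of this kind.

To prove termination in examples, we use the classical translation of LF. Suppose that the rules rewrite objects to objects and type families to type families, in the grammar of [16]. Then reduction preserves these classes, and every typable term belongs to the grammar, by induction on typing. Suppose also that the simple type obtained from a family by erasing dependencies is invariant by the rules. It is then invariant by $\downarrow$, so the translation of [16] maps typable terms to simply typed terms. It simulates every $\beta$-step and every first-order step on objects. Neither confluence nor preservation of typing is needed for this.

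**Example 20.** In Example 1, give (a4) the guard $n=0$, give (a6) the guard $k=n+m$, and leave the other guards empty. The critical pairs of $+$ are joinable. Three overlaps remain.

- For (a6) and (a4), we have $k\approx n+m\approx 0+m\approx m$, which closes the pair of Example 1.
- For (a6) and (a5), both sides reduce to `cons x (p+(m+q)) (app p (m+q) u (app m q v w))`. The only guard needed is $p+m\approx p+m$.
- For (a6) and itself, the overlap is `app j r (app k q (app n m u v) w) z`, with hypotheses $j=k+q$ and $k=n+m$. Both sides reduce to `app n (m+(q+r)) u (app m (q+r) v (app q r w z))`. One of the guards needed follows from $j\approx k+q\approx(n+m)+q\approx n+(m+q)$, and the others from (hyp) or (refl).

Every guard side and cut term is a reduct of the overlap, or is built from variables, $0$ and $+$. Add clauses 2 and 3 to the system as first-order rules. All the rules decrease in the lexicographic path ordering where `app` is the greatest symbol, $+$ is above $s$, and the third argument of `app` is compared first. A terminating first-order system remains terminating when combined with simply typed $\beta$-reduction [9]. We apply this through the translation above, with a single base type. Adding subterm steps to a terminating rewrite relation preserves termination. So Theorem 19 applies, and the theory is safe.

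### 4.3 Non-terminating systems

Without termination, we use induction on the nesting depth of guard evaluations. For this, guards must test the shape of a term instead of comparing two terms.

**Definition 21 (Shape guard).** A *shape* is a linear term generated by $\pi::=z\mid c\,\pi_1\ldots\pi_n\mid\pi_1\to\pi_2$, with $c$ undefined. A *shape guard* for $\rho=(l\hookrightarrow r)$ is a finite set of equations $a=\pi$ such that:

- $\mathrm{FV}(a)\subseteq\mathrm{FV}(l)$;
- the variables of the shapes are fresh and pairwise distinct;
- $(a=b)\in\mathcal E_\rho$ for some instance $b$ of $\pi$.

The term $a$ may contain defined symbols. Note that every reduct of an instance of a shape is an instance of that shape.

Let $\mathcal R_0$ be the set of rules with an empty guard, and let $\Rightarrow_0$ be reduction by $\beta$ and $\mathcal R_0$. For $n\geq1$, say that $\sigma$ *satisfies $G_\rho$ at level $n$* if, for each $(a=\pi)\in G_\rho$, the term $a\sigma$ reduces by $\Rightarrow_{n-1}^*$ to an instance of $\pi$. Let $\rhd_n$ be the closure by context of the corresponding instances of the rules outside $\mathcal R_0$, and let ${\Rightarrow_n}={\Rightarrow_0}\cup{\rhd_n}$.

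These relations increase with $n$ and are stable by substitution. Their union $\Rightarrow$ is a guarded rewriting relation: if $a\sigma\Downarrow b\hat\sigma$ and $b$ is an instance of $\pi$, then the common reduct is an instance of $\pi$.

**Lemma 22.** The relation $\Rightarrow$ is confluent on all terms if:

1. every rule is left-linear;
2. $\Rightarrow_0$ is confluent on all terms;
3. every overlap involving a rule outside $\mathcal R_0$ has a refutation that uses (rule) only for rules of $\mathcal R_0$.

*Proof.* We show that $\Rightarrow_n^*$ and $\Rightarrow_m^*$ commute, by induction on the multiset $\{n,m\}$. The case $n=m=0$ is assumption 2, so by symmetry let $n\geq1$. The induction hypothesis has two consequences.

(i) *Guards persist.* If $\sigma$ satisfies a guard at level $n$ and $\sigma\Rightarrow_m^*\sigma'$, then so does $\sigma'$. To see this, commute the $\Rightarrow_{n-1}$-reduction of $a\sigma$ to an instance of $\pi$ with $a\sigma\Rightarrow_m^*a\sigma'$. If $m\geq1$, the same holds with $n$ and $m$ exchanged.

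(ii) *A $\rhd_n$-step and a $\Rightarrow_m$-step never form an instance of an overlap.* Suppose that they do, and let $k=\max(n,m)-1$. Extend the matching substitution to the variables of the shapes, so that the hypotheses of the overlap are joinable by $\Rightarrow_k$. This relation is confluent by the induction hypothesis. The refutation then contradicts Lemma 16.

Let $\Rrightarrow$ be the least relation such that:

- $t\Rrightarrow t$ if $t$ is a sort, a variable or a symbol;
- an application, abstraction or product may be rewritten by $\Rrightarrow$ in both immediate subterms at once;
- $l\sigma\Rrightarrow r\sigma'$ if $l\sigma\rhd_n r\sigma$ by the rule $l\hookrightarrow r$ at the root, and $\sigma\Rrightarrow\sigma'$ pointwise.

We have ${\rhd_n}\subseteq{\Rrightarrow}\subseteq{\rhd_n^*}$. By induction on the definition, $t\Rrightarrow t'$ and $\sigma\Rrightarrow\sigma'$ imply $t\sigma\Rrightarrow t'\sigma'$.

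We claim that, if $t\Rrightarrow v$ and $t\Rightarrow_m u$, then $u\Rrightarrow w$ and $v\Rightarrow_m^*w$ for some $w$. The proof is by induction on the size of $t$.

Suppose first that $t=l\sigma\Rrightarrow r\sigma'=v$ by the last clause. If the other step applies the same rule at the root, take $w=v$. Otherwise, by (ii), it occurs in some $x\sigma$. By left-linearity, $u=l\theta$, where $\theta$ differs from $\sigma$ by this step only. The induction hypothesis gives $\theta'$ with $\theta\Rrightarrow\theta'$ and $\sigma'\Rightarrow_m^*\theta'$. By (i), we can take $w=r\theta'$.

Suppose now that $t\Rrightarrow v$ by one of the first two clauses.

- If the other step is not at the root, apply the induction hypothesis to the immediate subterm containing it.
- If it is a $\beta$-step at the root, then $t=(\lambda x{:}A,b)\,a$ and $v=(\lambda x{:}A',b')\,a'$, with $b\Rrightarrow b'$ and $a\Rrightarrow a'$. Take $w=b'\{x\mapsto a'\}$.
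- If it is $t=l\sigma\Rightarrow_m r\sigma$, then by (ii) no $\rhd_n$-redex occurs at a non-root, non-variable position of $l$. By left-linearity, $v=l\sigma'$ with $\sigma\Rrightarrow\sigma'$. The guard is empty or persists by (i), so we can take $w=r\sigma'$.

By iterating the claim, $\rhd_n^*$ commutes with $\Rightarrow_m^*$. So does $\Rightarrow_0^*$, by the induction hypothesis for $\{0,m\}$. Hence $\Rightarrow_n^*$ commutes with $\Rightarrow_m^*$. Finally, any two finite $\Rightarrow$-reductions belong to a common level. ∎

**Theorem 23 (Second criterion).** A checked theory is safe if it has shape guards satisfying the three conditions of Lemma 22.

*Proof.* Lemma 22 gives (C), and Theorem 14 applies. ∎

**Example 24.** Let $B$ be a type with constants $\mathit{tt}$ and $\mathit{ff}$. Let $U$ be a type of codes containing $\mathit{nat}$ and $\mathit{bool}$. Declare $\tau:U\to\star$ and a comparison $\mathit{lt}:\Pi a{:}U,\tau a\to\tau a\to B$, with the rules

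$$\tau\,\mathit{nat}\hookrightarrow N,\qquad \tau\,\mathit{bool}\hookrightarrow B,\qquad \mathit{lt}\,a\,x\,0\hookrightarrow\mathit{ff},\qquad \mathit{lt}\,a\,\mathit{ff}\,y\hookrightarrow y.$$

The overlap $\mathit{lt}\,a\,\mathit{ff}\,0$ reduces to both $\mathit{ff}$ and $0$. The shape guards $\tau a=N$ and $\tau a=B$ refute it, so the theory is safe. It remains safe under any checked left-linear extension that creates no overlap and leaves $N$ and $B$ undefined. For instance, one can add a code $\omega$ and the rule $\tau\,\omega\hookrightarrow(\tau\,\omega\to\tau\,\omega)$, which gives a type to every untyped λ-term.

## 5 Why the side conditions are needed

Both counterexamples use the symbols

$$B:\star,\qquad \mathit{tt},\mathit{ff}:B,\qquad \mathit{Eq}:B\to B\to\star,\qquad \mathit{refl}:\Pi x{:}B,\mathit{Eq}\,x\,x.$$

They also use $X,Y:\star$, $e:Y$ and $F:B\to\star$, with the rules

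$$F\,\mathit{tt}\hookrightarrow(X\to X),\qquad F\,\mathit{ff}\hookrightarrow(Y\to X).$$

All their other rules rewrite objects to objects.

In each case we exhibit a closed term $t:B$ that reduces to both $\mathit{tt}$ and $\mathit{ff}$. This also refutes preservation of typing by $\beta$. Indeed, $(X\to X)\downarrow F\,t\downarrow(Y\to X)$, so $(\lambda x{:}X,x)\,e$ has type $X$. But its reduct $e$ does not. To see this, define the head of a type family by removing its abstractions and arguments, and count a product as having head $F$. The head is invariant by reduction, so no chain of conversions leads from $Y$ to $X$.

We count two root overlaps that differ only by the order of the rules as one.

### 5.1 Termination of rewriting is not enough

**Theorem 25.** There is a checked left-linear theory that is not safe, although $\hookrightarrow$ terminates on its typable terms and its only overlap has a refutation.

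*Proof.* Declare

$$c,d:B,\qquad p:\mathit{Eq}\,\mathit{ff}\,c,\qquad q:\mathit{Eq}\,d\,\mathit{tt},\qquad g:\Pi x{:}B,\mathit{Eq}\,x\,c\to\mathit{Eq}\,d\,\mathit{tt}\to B,$$

and then the rules

```
(1) g x (refl y) v   ↪  tt          (4) d  ↪  g c (refl c) q
(2) g ff u (refl y)  ↪  ff          (5) q  ↪  refl tt
(3) c                ↪  g ff p q    (6) p  ↪  refl ff
```

*The theory is checked.* The right-hand sides of (1)–(4) have type $B$. Rule (5) passes the test because $d\hookrightarrow^*\mathit{tt}$ by (4) and (1). Rule (6) passes because $c\hookrightarrow^*\mathit{ff}$ by (3), (5) and (2).

*The overlap is refuted.* Only (1) and (2) overlap. Take as guards their respective consequences $x=c$ and $d=\mathit{tt}$. The hypotheses are then $\mathit{ff}=c$ and $d=\mathit{tt}$. With the unguarded rules (4), (6) and (3), we derive

$$\mathit{tt}\approx d\approx g\,c\,(\mathit{refl}\,c)\,q\approx g\,\mathit{ff}\,(\mathit{refl}\,\mathit{ff})\,q\approx g\,\mathit{ff}\,p\,q\approx c\approx\mathit{ff}.$$

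*Reduction terminates.* Give weight 1 to $g,p,q,F$, weight 4 to $c$, weight 11 to $d$, and weight 0 to everything else. Every rule step decreases the total weight. The translation of Section 4.2 shows that $\beta$ terminates on typable terms, if we erase $F\,t$ to $\iota\to\iota$ and the other atomic types to a base type $\iota$.

Right-hand sides are closed and contain no abstraction. So a rule step followed by a $\beta$-step can be replaced by a $\beta$-step followed by rule steps. An infinite reduction from a typable term would therefore give an infinite $\beta$-reduction from it.

*The theory is not safe.* We saw that $c\hookrightarrow^*\mathit{ff}$. By (3), (6) and (1), we also have $c\hookrightarrow^*\mathit{tt}$. ∎

The only hypothesis of Theorem 19 that fails here is the termination of $\succ$, since $c\hookrightarrow^+g\,\mathit{ff}\,(\mathit{refl}\,\mathit{ff})\,q\succ c$. The only hypothesis of Theorem 23 that fails is that $x=c$ is not a shape guard.

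### 5.2 Weak orthogonality modulo constraints is not enough

In the previous example, a guard calls the function being defined. One could hope that termination is unnecessary when guards merely compare variables and make every critical pair trivial.

**Theorem 26.** There is a checked left-linear theory that is not safe, although its guards are equations between variables and its only critical pair is $(z,x)$, with hypotheses $x=y$ and $y=z$.

We start from an observation of Plotkin and Simpson (see [19]): the equations $M\,x\,x\,z=z$ and $M\,x\,z\,z=x$ are inconsistent with the untyped λ-calculus. Our $M$ takes proofs of the two equalities as arguments, and reduces only when one of them is $\mathit{refl}$. The difficulty is that the fixed-point argument then needs proofs about terms that contain these very proofs. The symbols $\mathit{Own}$ and $\mathit{rest}$ below provide them.

*Proof.* Write `κ t` for `λw:S, t`, with `w` fresh. Declare the following symbols, where the omitted domains are the evident ones.

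```
S : ⋆        A : S → S → B        D : B → S → B        val : S → B
M    : Π x y z, Eq x y → Eq y z → B
Cst  : B → (S → B) → ⋆            cst : Π z, Cst z (κ z)
Q    : Π z, Cst z (D z)
Own  : Π z h, Cst z h → ⋆         own : Π z, Own z (D z) (Q z)
mv   : Π z h q, Own z h q → S
rest : Π n, Own (val n) (κ (val n)) (cst (val n))
E    : Π z h, Cst z h → Π n, Eq (h n) z
P    : Π z h q d n, Eq (A n (mv z h q d)) (h n)
```

We use three abbreviations.

```
m(z)    =  mv z (D z) (Q z) (own z)
k(y,i)  =  mv y (κ y) (cst y) i
n°      =  k(val n, rest n)
```

The rules are, in this order:

```
(1) M x y z (refl w) v         ↪  z
(2) M x y z u (refl w)         ↪  x
(3) val (mv z h q d)           ↪  z
(4) rest (mv z h (cst z') d)   ↪  d
(5) E z h (cst z') n           ↪  refl z'
(6) A (mv z h q d) n           ↪  M (A n (mv z h q d)) (h n) z
                                    (P z h q d n) (E z h q n)
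(7) D z                        ↪  λn:S, A n° m(z)
(8) P z h q (own z') (mv y j (cst y') i)  ↪  refl (A k(y',i) m(z'))
(9) Q z                        ↪  cst z
```

They are left-linear, and only (1) and (2) overlap. Their guards are the consequences $x=y$ and $y=z$, and the other guards are empty.

Let $a$ be any term of the form `mv z h q (own z')`, and let $b$ be any term of the form `mv y j (cst y') i`. Then

$$A\,b\,a\ \hookrightarrow^*\ A\,a\,b\ \hookrightarrow^*\ z.\tag{$*$}$$

The first reduction uses (6), (5) and (2). The second uses (6), (8) and (1).

*The theory is checked.* The symbol declarations need no conversion. Rules (1), (2), (3), (6) and (7) need only the constraints giving the types of their variables. In the remaining cases, each intermediate type is typable, using the constraints as conversions.

- Rule (4) has the consequences `z' = z` and `κ z' = h`. We convert the type of `d` from `Own z h (cst z')` to `Own z' (κ z') (cst z')`, and then to `Own z (κ z) (cst z)`. The expected type reduces to the latter by (3).
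- Rule (5) has the same consequences. We convert `Eq z' z'` to `Eq (κ z' n) z'` by $\beta$, and then to `Eq (h n) z`.
- Rule (8) has the consequences `z' = z`, `D z' = h`, `Q z' = q`, `y' = y` and `κ y' = j`. The last two give `i` the type `Own y' (κ y') (cst y')`, so `b = k(y',i)` has type `S`. By (3) and (4), `b°` reduces to `b`. Hence `D z' b` reduces to `A b m(z')`, and the right-hand side has type `Eq (A b m(z')) (D z' b)`. One simultaneous replacement using the five consequences turns this type into the expected one.
- For rule (9), $(*)$ with $a=m(z)$ and $b=n^\circ$ shows that `A n° m(z)` reduces to `z` by earlier rules. So `D z` reduces to `κ z`, and `cst z` has type `Cst z (D z)`.

*The theory is not safe.* By (9), $m(z)$ reduces to $m'(z)$, defined as `mv z (D z) (cst z) (own z)`. This term has both forms required in $(*)$. The closed term $A\,m(\mathit{tt})\,m(\mathit{ff})$ has type $B$ and reduces to $A\,m'(\mathit{tt})\,m'(\mathit{ff})$. By $(*)$, the latter reduces to $\mathit{tt}$ if we take $a=m'(\mathit{tt})$, and to $\mathit{ff}$ if we take $a=m'(\mathit{ff})$. ∎

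## 6 Related works and conclusion

Barbanera, Fernández and Geuvers [3] proved subject-reduction for $\beta$ without confluence when there are no type-level rules. Blanqui [5] extended this to type-level rules under restrictions on those that produce products. Our criteria have no such restriction, and they also give confluence and the injectivity of undefined symbols on typable terms.

Typability constraints and type-checking modulo these constraints come from [5, 6]. Lemma 12 and the substitution argument in Theorem 14 adapt proofs of [6], where confluence on all terms is assumed. Cockx, Tabareau and Winterhalter [11] also derive type safety from an untyped confluence criterion. The termination criterion of [7] assumes both preservation of typing and local confluence on all terms.

Confluence restricted to well-typed terms is known for particular calculi. Geuvers [15] proved it for $\beta\eta$ in functional normalizing pure type systems, and typed parallel reduction is used in [1, 14]. Carneiro et al. [10] obtain injectivity of type constructors for non-normalizing theories with $\eta$ by domain theory. Felicissimo and Jouannaud [13] use sorts to handle non-left-linear rules. To our knowledge, no earlier criterion for user-defined rules lets one use the equations imposed by dependent typing to close or discard critical pairs.

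The confluence proofs of Section 4 use techniques from conditional rewriting. Studying a system through a conditional version of it goes back to Klop and de Vrijer (see [22]). Lemma 18 follows the critical pair lemma for decreasing systems [12] and contextual joinability [2]. The induction on levels in Lemma 22 follows Suzuki, Middeldorp and Ida [21]. Using confluence of lower levels to refute an overlap is an idea of Blanqui, Kirchner and Riba [8] and of Sternagel and Sternagel [20]. What is new here is that the conditions are extracted from typing, and that Theorem 14 then removes them, so that the results concern the unconditional rules that a type-checker executes.

In conclusion, confluence on well-typed terms and preservation of typing can be proved together, without confluence on untyped terms. Theorems 25 and 26 show that this requires care: running the constraint solver of a subject-reduction check on critical pairs is unsound, even for terminating left-linear systems.

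Our criteria are sufficient conditions, not decision procedures. Like the Knuth–Bendix criterion, Theorem 19 takes termination as a hypothesis. Lemma 18 provides unique guarded normal forms for all $\succ$-terminating terms before any typing property is known, which should help in adapting reducibility proofs such as [7]. It would also be useful to allow higher-order patterns, $\eta$-conversion, and the injectivity of defined symbols used in [6].
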